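\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}

\title[A priori bounds for the thermistor problem]{A priori bounds and regularity for the three-dimensional thermistor problem with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35B45, 35B65, 35J57}
\keywords{A priori estimates, Lavrentiev phenomenon, Nonstandard growth, Thermistor problem, Variable exponent spaces}

\begin{document}

\begin{abstract}
We consider a $p(x)$-Laplace equation whose exponent depends on the temperature produced by the solution itself. In three dimensions we prove H\"older a priori bounds for the temperature, in the interior and, under conormal boundary conditions, up to the boundary. Neither the size of the data nor the range of the exponent is restricted. It follows that the heat source has no singular part and that Zhikov's thermistor problem has a solution which is regular throughout the domain.
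\end{abstract}
\maketitle

\section{Introduction}

Our subject is an elliptic system with nonstandard growth in which the exponent is one of the unknowns. Let $\Om\subset\R^3$ be a bounded domain with Lipschitz boundary $\Gamma$ and outer unit normal $\nu$. We look for an electric potential $u$ and a temperature $\theta\ge0$ such that
\begin{equation}\label{problem}
-\dv\A(x,\theta,\nabla u)=f,\qquad -\Delta\theta=\A(x,\theta,\nabla u)\cdot\nabla u\qquad\text{in }\Om,
\end{equation}
where $\A(x,s,\xi)=a(x,s)|\xi|^{p(x,s)-2}\xi$. The model case is Zhikov's thermistor problem \cite{Z97,Z08},
\[
-\dv\big(|\nabla u|^{p(\theta)-2}\nabla u\big)=f,\qquad -\Delta\theta=\kappa|\nabla u|^{p(\theta)},
\]
which takes the form \eqref{problem} after the first equation is multiplied by $\kappa>0$.

For a given continuous exponent, Winkert and Zacher \cite{WZ} obtained global a priori bounds for the first equation, and they name the thermistor problem among the motivating applications. In that application, however, continuity of the exponent is not available. The energy estimate places the heat source in $L^1$ only, so $\theta$ may a priori be unbounded and discontinuous. For discontinuous exponents smooth functions need not be dense in the energy space, and energy may concentrate on null sets. Thus regularity of $u$ seems to require regularity of $\theta$, and conversely. We show how to break this circle.

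Our standing assumption is the following.
\begin{enumerate}
\item[(H)] We have $f\in L^\infty(\Om)$, and $p,a:\overline\Om\times[0,\infty)\to\R$ satisfy
\begin{align*}
\text{(H1)}\quad&1<p^-\le p(x,s)\le p^+<\infty,\qquad 0<a^-\le a(x,s)\le a^+<\infty,\\
\text{(H2)}\quad&|p(x,s)-p(y,t)|+|a(x,s)-a(y,t)|\le L|x-y|^\beta+\ell(\min(s,t))\,|s-t|,
\end{align*}
where $L\geq 0$, $\beta\in(0,1]$, and $\ell:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable.
\end{enumerate}
For instance, (H2) holds if $p$ and $a$ are bounded Lipschitz functions of $s$ which are convex or concave for large $s$. We call $p^\pm,a^\pm,L,\beta,\ell$ the \emph{data}, and write $p_\theta(x)=p(x,\theta(x))$ and $a_\theta(x)=a(x,\theta(x))$.

A {\bf weak solution} of \eqref{problem} is a pair $0\le\theta\in L^1(\Om)$, $u\in W^{1,p_\theta(\cdot)}(\Om)\cap L^\infty(\Om)$ which satisfies the first equation for all compactly supported test functions in $W^{1,p_\theta(\cdot)}(\Om)$, and the second in the sense of distributions. When $\Gamma$ is smooth we also consider the conormal conditions
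\begin{equation}\label{bc}
\A(x,\theta,\nabla u)\cdot\nu=g,\qquad \partial_\nu\theta+h\theta=0\qquad\text{on }\Gamma,
\end{equation}
with $g\in L^\infty(\Gamma)$ and a constant $h>0$. In this case all test functions in $W^{1,p_\theta(\cdot)}(\Om)$ are admitted, and $\theta$ is represented by the Green function $G$ of the Robin problem. Since $f$ and $g$ are arbitrary bounded functions, nonlinear terms $\mathcal B(x,u)$ and $\mathcal C(x,u)$ are included.

Limits of approximate solutions are at first known to solve the problem only in a weaker sense. Let $u\in W^{1,1}(\Om)\cap L^\infty(\Om)$, $0\le\theta\in L^1(\Om)$ and $A\in L^1(\Om;\R^3)$, and let $\mu\ge0$ be a finite measure on $\overline\Om$. Consider the relations
\begin{gather}
\int_\Om A\cdot\nabla\zeta\,dx=\int_\Om f\zeta\,dx+\int_\Gamma g\zeta\,d\sigma,\label{r1}\\
\int_{\overline\Om}\zeta\,d\mu=\int_\Om(fu\zeta-uA\cdot\nabla\zeta)\,dx+\int_\Gamma gu\zeta\,d\sigma,\label{r2}\\
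\mu\ge E\,dx,\qquad\text{where }E:=\frac{a_\theta}{p_\theta}|\nabla u|^{p_\theta}+\frac{a_\theta^{1-p_\theta'}}{p_\theta'}|A|^{p_\theta'},\label{r3}
\end{gather}
and $p'=p/(p-1)$. We call $(u,\theta,A,\mu)$ a {\bf relaxed solution} of \eqref{problem} if these hold for all $\zeta\in C_c^\infty(\Om)$ and $-\Delta\theta=\mu$ in $\Om$. It is a relaxed solution of \eqref{problem}, \eqref{bc} if they hold for all $\zeta\in C^\infty(\overline\Om)$ and $\theta=\int G(\cdot,y)\,d\mu(y)$.

By Young's inequality $E\ge A\cdot\nabla u$, with equality exactly where $A=\A(x,\theta,\nabla u)$. Testing with $\zeta$ and $u\zeta$ shows that every weak solution is a relaxed one, with
\begin{equation}\label{ident}
A=\A(x,\theta,\nabla u),\qquad \mu=a_\theta|\nabla u|^{p_\theta}\,dx.
\end{equation}
For a general relaxed solution neither identity is assumed, and $\mu$ may have a singular part. Here is our main result.

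\begin{theorem}\label{main}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] Let $(u,\theta,A,\mu)$ be a relaxed solution of \eqref{problem} with $\|u\|_\infty+\|f\|_\infty+\|\theta\|_{L^1}\le M_0$, and let $\Om'\Subset\Om$. Then
\[
\|\theta\|_{C^{0,1/2}(\Om')}\le C(\mathrm{data},M_0,\Om',\Om).
\]
Moreover, \eqref{ident} holds in $\Om$, $(u,\theta)$ is a weak solution, and $u\in C^{1,\alpha}(\Om')$, $\theta\in C^{2,\alpha}(\Om')$ for some $\alpha>0$.
\item[(ii)] Let $\Gamma$ be smooth and let $(u,\theta,A,\mu)$ be a relaxed solution of \eqref{problem}, \eqref{bc} with $\|u\|_\infty+\|f\|_\infty+\|g\|_\infty\le M_0$. Then
\[
\|\theta\|_{C^{0,1/2}(\overline\Om)}\le C(\mathrm{data},M_0,h,\Om).
\]
Moreover, \eqref{ident} holds on $\overline\Om$ and $(u,\theta)$ is a weak solution of \eqref{problem}, \eqref{bc}.
\end{enumerate}
\end{theorem}

There is no smallness condition and no relation between $p^-$ and $p^+$. Part (i) contains the planar case, as one sees by adding a dummy variable.

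The proof rests on two observations. First, $\theta$ is a potential of the energy $\mu$. Around any point, the scale invariant energy $D(r)$, weighted by the Lipschitz constant of $p$ at the prevailing temperature, is therefore integrable against $dr/r$. Since $\int_0 dr/(r\log\frac1r)=\infty$, every point has a scale at which $p_\theta$ obeys the log-H\"older condition \emph{on average}, with a small constant. Second, although the exponent may still be far from constant on a small set, in three dimensions it is well behaved on most coordinate planes. Using test functions whose gradients are carried by these planes, we show that $D$ decays like a power below that scale.

Relaxed solutions are easy to construct, so Theorem \ref{main} leads to existence.

\begin{theorem}\label{exist}
Assume {\rm(H)} and let $u_0$ be Lipschitz continuous on $\overline\Om$.
\begin{enumerate}
\item[(i)] System \eqref{problem} has a weak solution with $u\in u_0+W_0^{1,p^-}(\Om)$ and $\theta\in W_0^{1,s}(\Om)$ for all $s<3/2$.
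\item[(ii)] Let $\Gamma$ be smooth and $0\le\gamma\in L^\infty(\Gamma)$, $\gamma\not\equiv0$. Then \eqref{problem}, \eqref{bc} with $g=\gamma(u_0-u)$ has a weak solution, and $\theta\in C^{0,1/2}(\overline\Om)$.
\end{enumerate}
In both cases $u\in C^1(\Om)$ and $\theta\in C^2(\Om)$.
\end{theorem}

We turn to earlier work. For a prescribed exponent, boundedness is treated in \cite{WZ,HKWZ}, and gradient regularity for H\"older exponents in \cite{AM,Fan}. Adamadze, Balci and Diening \cite{ABD} recently obtained higher integrability and local boundedness under a Muckenhoupt condition in place of log-H\"older continuity. None of these hypotheses is known in advance for $p_\theta$. Examples of non-density are given in \cite{Z97,BDS}.

For the coupled system, Zhikov \cite{Z08,Z11} constructed generalized solutions without smallness conditions, in a formulation which allows a singular part in the heat source. To our knowledge it has remained open whether this part vanishes and whether the temperature is continuous, except under restrictions such as small heating or a special range of $p$. For thermistor models with a prescribed discontinuous exponent see Bul\'\i\v cek, Glitzky and Liero \cite{BGL}. Fluid models with an unknown exponent are studied in \cite{AR,BP}.

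Several of our tools are borrowed. The divergence form \eqref{r2} of the Joule heat is classical, see \cite{HRS,Z08}, and \eqref{r3} is the usual Fenchel formulation of a monotone law. The blow-up with medians and truncations follows De Giorgi, Carriero and Leaci \cite{DCL}. Lemma \ref{planes} is an estimate of Cartan type, and cut-off functions adapted to good slices appear, for example, in Hirsch and Sch\"affner \cite{HS}. We make no claim about dimensions above three, about uniqueness, or about continuity of $\theta$ at a Dirichlet boundary.

Section 2 collects known facts and two auxiliary lemmas. In Section 3 we establish the decay of the energy and deduce both theorems from it.

\section{Notations and preliminaries}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\sigma$ for surface measure. Further,
\[
I=(-\tfrac14,\tfrac14),\qquad Q=I^3\subset B_{1/2},\qquad P_i(t)=\{y\in Q:y_i=t\}.
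\]
The truncation at height $k$ is $T_k(s)=\max(-k,\min(s,k))$. For the spaces $W^{1,p(\cdot)}$ see \cite{DHHR}. We use four known facts.

\begin{enumerate}
\item[(F1)] There is $C_0=C_0(p^-,p^+)$ with the following property. If $p_0\in[p^-,p^+]$ is constant, $v$ is $p_0$-harmonic in $Q$ and $\int_Q|\nabla v|^{p_0}dy\le4$, then $|\nabla v|^{p_0}\le C_0$ in $B_{1/8}$. See \cite{DB}, and \cite{AM} for the uniformity in $p_0$.
\item[(F2)] If $p(\cdot)$ is H\"older continuous on a bounded Lipschitz domain, then functions smooth up to the boundary are dense in $W^{1,p(\cdot)}$, and compactly supported elements are limits of $C_c^\infty$ functions \cite[Chapter 9]{DHHR}.
\item[(F3)] If $p(\cdot)>1$ and $a(\cdot)>0$ are H\"older continuous and $f$ is bounded, then bounded weak solutions of $-\dv(a|\nabla u|^{p-2}\nabla u)=f$ are locally of class $C^{1,\alpha}$ \cite[Theorem 1.1]{Fan}.
\item[(F4)] If $\Gamma$ is smooth, the Robin Green function is symmetric and satisfies, for $x\ne y$ in $\overline\Om$,
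\[
C^{-1}|x-y|^{-1}\le G(x,y)\le C|x-y|^{-1},\qquad|\nabla_xG(x,y)|\le C|x-y|^{-2}.
\]
Division by a smooth positive function turns the Robin condition into a Neumann condition, and even reflection reduces these classical bounds to the interior ones of \cite{St,GW}.
\end{enumerate}

The next lemma is the place where the dimension is decisive.

\begin{lemma}\label{planes}
Let $\mu\ge0$ be a measure with $\mu(\R^3)\le4$, let $U(y)=\int|y-z|^{-1}d\mu(z)$, and let $K\ge1$, $i\in\{1,2,3\}$. There is an absolute constant $C$ such that
\[
\int_{P_i(t)}\exp(U/K)\,d\sigma\le C
\]
for all $t\in I$ outside a set of measure at most $C/K$.
\end{lemma}

\begin{proof}
Apply the weak type estimate for the maximal function to the projection of $\mu$ onto the $i$-th axis. For all $t$ outside a set of measure $C/K$ we get
\[
\mu(\{z:|z_i-t|<s\})\le Ks\qquad\text{for all }s>0.
\]
Fix such a $t$ and put $P=P_i(t)$. Then $\mu(B_s(y))\le Ks$ for $y\in P$, and Fubini's theorem gives $\int_P\mu(B_s(y))\,d\sigma(y)\le\pi Ks^3$.

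For $j\in\mathbb N$ we split $U(y)=\int_0^\infty\mu(B_s(y))s^{-2}ds$ at $s=e^{-j}$. The part $s>e^{-j}$ is at most $Kj+4$. The part $s<e^{-j}$ has integral at most $\frac\pi2Ke^{-2j}$ over $P$. By Chebyshev's inequality,
\[
\sigma(P\cap\{U>K(j+5)\})\le\tfrac\pi2e^{-2j}.
\]
Summation over $j$ finishes the proof.
\end{proof}

We also need a special case of Ioffe's semicontinuity theorem \cite{Io}.

\begin{lemma}\label{lsc}
On a bounded domain, let $X_n\rightharpoonup X$ in $L^1$. Let $p_n\to p$ and $\omega_n\to\omega$ a.e., where $\omega_n,\omega>0$ and $p_n$ takes values in a fixed compact subset of $(1,\infty)$. Then for every bounded $\zeta\ge0$,
\[
\int\zeta\,\frac\omega p|X|^p\,dx\le\liminf_{n\to\infty}\int\zeta\,\frac{\omega_n}{p_n}|X_n|^{p_n}dx.
\]
\end{lemma}

\begin{proof}
By Egorov's theorem it suffices to work on sets where $p_n,\omega_n$ converge uniformly and $X,\omega$ are bounded. There we integrate the convexity inequality
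\[
\frac{\omega_n}{p_n}|X_n|^{p_n}\ge\frac{\omega_n}{p_n}|X|^{p_n}+\omega_n|X|^{p_n-2}X\cdot(X_n-X)
\]
against $\zeta$ and pass to the limit.
\end{proof}

\section{Energy decay and proofs of Theorems \ref{main} and \ref{exist}}

We treat interior and boundary points together, in the following setting. Let $O\subset\R^3$ be open, $R\in(0,1)$, $M\ge1$, and let $\Om_0$ be a set with $B_R(x_0)\subset O$ for all $x_0\in\Om_0$. Let $p,a$ satisfy (H1), (H2) on $O$. Let $u,\theta\in W^{1,1}(O)$ and $A\in L^1(O;\R^3)$, let $\mu\ge0$ be a measure on $\R^3$, and define $E$ as in \eqref{r3}. We assume that for all $x_0\in\Om_0$ and $r\le R$:
\begin{enumerate}
\item[(C1)] $|u|\le M$ and $\mu(\R^3)\le M$;
\item[(C2)] $\dv A$ and $\mu-\dv(uA)$ are measures on $B_r(x_0)$ of total variation at most $Mr^2$;
\item[(C3)] $\mu\ge(1-Mr)E\,dx$ on $B_r(x_0)$;
\item[(C4)] for a.a.\ $x\in O$,
\[
\theta(x)\ge\frac1M\int\frac{d\mu(y)}{|x-y|},\qquad|\nabla\theta(x)|\le M+M\int\frac{d\mu(y)}{|x-y|^2}.
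\]
\end{enumerate}
For fixed $x_0\in\Om_0$ and $r\le R$ we put
\[
m(r)=\frac1M\int\frac{d\mu(y)}{r+|y-x_0|},\qquad D(r)=r^{3/4}+r\int\frac{d\mu(y)}{(r+|y-x_0|)^2}.
\]
Both $m(r)$ and $D(r)/r$ are nonincreasing in $r$, and
\begin{equation}\label{basic}
r^{3/4}\le D(r)\le\frac{2M}r,\qquad\mu(B_r(x_0))\le4rD(r),\qquad -Mrm'(r)=D(r)-r^{3/4}.
\end{equation}

\begin{lemma}\label{osc}
We have $\theta\ge m(r)$ a.e.\ in $B_r(x_0)$ and
\begin{equation}\label{grad}
\int_{B_r(x_0)}|\nabla\theta|\,dx\le Cr^2D(r).
\end{equation}
If $\bar\theta$ denotes the mean of $\theta$ over $B_{r/2}(x_0)$, then
\begin{equation}\label{point}
|\theta(x)-\bar\theta|\le CD(r)+C\int_{B_r(x_0)}\frac{d\mu(y)}{|x-y|}\qquad\text{for a.a. }x\in B_{r/2}(x_0).
\end{equation}
Here $C=C(M)$.
\end{lemma}

\begin{proof}
The first claim follows from (C4), because $|x-y|\le r+|y-x_0|$ for $x\in B_r(x_0)$. So does \eqref{grad}, because
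\[
\int_{B_r(x_0)}|x-y|^{-2}dx\le Cr^3(r+|y-x_0|)^{-2}.
\]
To prove \eqref{point}, insert (C4) into the estimate \cite[Lemma 7.16]{GT}
\[
|\theta(x)-\bar\theta|\le C\int_{B_{r/2}(x_0)}\frac{|\nabla\theta(z)|}{|x-z|^2}\,dz.
\]
The constant term in (C4) contributes $Cr\le CD(r)$. For $y\in B_r(x_0)$ use $\int_{\R^3}|x-z|^{-2}|z-y|^{-2}dz=C|x-y|^{-1}$. For all other $y$ use $|z-y|\ge\frac14(r+|y-x_0|)$.
\end{proof}

The following decay estimate is the core of the paper.

\begin{lemma}\label{decay}
There are $\tau\in(0,\frac14]$ and $\eps\in(0,\tau]$, depending only on the data and $M$, such that for $x_0\in\Om_0$ and $r\le\min(R,\eps)$ the condition
\begin{equation}\label{small}
\ell(m(r))\,D(r)\log\tfrac1r\le\eps
\end{equation}
implies $D(\tau r)\le\tau^{1/2}D(r)$.
\end{lemma}

\begin{proof}
With $C_0$ from (F1), fix $\tau\le\frac14$ such that
\begin{equation}\label{tau}
\tau^{3/4}+(81+2C_0)\tau<\tau^{1/2}.
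\end{equation}
Suppose that no $\eps$ has the stated property. Then there is a sequence of configurations satisfying (C1)--(C4), with centres $x_n$ and radii $r_n\to0$, such that the left-hand side of \eqref{small} tends to zero while
\[
D(\tau r_n)>\tau^{1/2}D_n,\qquad D_n:=D(r_n).
\]
We omit the index $n$ on the unscaled objects, pass to subsequences without comment, and always take $n$ large.

\medskip
{\bf (i) Rescaling.} Let $\bar\theta_n$ be the mean of $\theta$ over $B_{r_n/2}(x_n)$, and put $\bar p_n=p(x_n,\bar\theta_n)$, $\bar a_n=a(x_n,\bar\theta_n)$. We may assume that $\bar p_n\to p_0$. Define $\lambda_n$ by
\[
\bar a_n\lambda_n^{\bar p_n}=D_n/r_n^2.
\]
By \eqref{basic}, $\lambda_n\to\infty$ and $\log\lambda_n\le C\log\frac1{r_n}$. Let $c_n$ be a median of $u$ on $x_n+r_nQ$. For $y\in B_1$ and $x=x_n+r_ny$ set
\[
w_n(y)=\frac{u(x)-c_n}{\lambda_nr_n},\qquad Z_n(y)=\frac{\lambda_nr_n^2}{D_n}A(x),
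\]
\[
p_n(y)=p_\theta(x),\qquad\omega_n(y)=\frac{a_\theta(x)}{\bar a_n}\lambda_n^{p_n(y)-\bar p_n}.
\]
Let $\mu_n$ be the image of $(r_nD_n)^{-1}\mu|_{B_{r_n}(x_n)}$ under $x\mapsto y$. From (C1), (C3) and \eqref{basic} we obtain
\begin{equation}\label{poly}
|w_n|\le r_n^{-1},\qquad r_n^C\le\omega_n\le r_n^{-C},\qquad\mu_n(\R^3)\le4,
\end{equation}
and, in $B_1$,
\begin{equation}\label{En}
\mu_n\ge(1-Mr_n)E_n\,dy,\qquad E_n:=\frac{\omega_n}{p_n}|\nabla w_n|^{p_n}+\frac{\omega_n^{1-p_n'}}{p_n'}|Z_n|^{p_n'}.
\end{equation}
By (C1) and (C2), the total variations on $B_1$ satisfy
\begin{equation}\label{eqs}
\|\dv Z_n\|\le C\lambda_n^{1-\bar p_n}\to0,\qquad\|\mu_n-\dv(w_nZ_n)\|\le Cr_n/D_n\to0.
\end{equation}

Let $U_n(y)=\int|y-z|^{-1}d\mu_n(z)$. By Lemma \ref{osc}, both $\theta(x)$ and $\bar\theta_n$ are at least $m(r_n)$. Hence (H2) and \eqref{point} give, for a.a.\ $y\in Q$,
\[
|p_n-\bar p_n|+|a_\theta(x)-\bar a_n|\le Lr_n^\beta+C\ell(m(r_n))D_n(1+U_n).
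\]
Consequently there are positive numbers $\eps_n\to0$ such that
\begin{equation}\label{Sn}
|p_n-\bar p_n|\le\frac{S_n}{\log(1/r_n)},\quad|\log\omega_n|\le S_n\quad\text{in }Q,\qquad S_n:=\eps_n(1+U_n).
\end{equation}
Since $U_n$ is bounded in $W^{1,1}(Q)$, we have $S_n\to0$ in $W^{1,1}(Q)$. We may therefore assume that $p_n\to p_0$ and $\omega_n\to1$ a.e.\ in $Q$. We may also assume that $\mu_n\to\mu_\infty$ weakly$^*$.

\medskip
{\bf (ii) Convergence of $w_n$ in measure.} Put $\phi_n=(1-S_n)_+$, so that $\phi_n\to1$ in $W^{1,1}(Q)$. Where $\phi_n>0$ we have $\omega_n\ge e^{-1}$. By \eqref{En}, $\phi_n\nabla w_n$ is thus bounded in $L^{p^-}(Q)$. For each $k$,
\[
\nabla(\phi_nT_kw_n)=\phi_n\nabla T_kw_n+(T_kw_n)\nabla\phi_n,
\]
and the last term tends to zero in $L^1(Q)$. Rellich's theorem and a diagonal argument give $v:Q\to[-\infty,\infty]$ such that $w_n\to v$ a.e.\ and
\[
\phi_n\nabla T_kw_n\rightharpoonup\nabla T_kv\quad\text{in }L^{p^-}(Q)\text{ for every }k.
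\]
By Lemma \ref{lsc}, $\int_Q|\nabla T_kv|^{p_0}dy\le C$ uniformly in $k$. As $0$ is a median of $T_kv$, Poincar\'e's inequality shows that $v$ is finite a.e.\ and $v\in W^{1,p_0}(Q)$. In particular $v\in L^{3p_0/2}(Q)$. Applying Lemma \ref{lsc} with a bounded weight $\zeta\ge0$ and letting $k\to\infty$, we also get
\begin{equation}\label{lscv}
\int_Q\zeta\frac{|\nabla v|^{p_0}}{p_0}\,dy\le\liminf_{n\to\infty}\int_Q\zeta\frac{\omega_n}{p_n}|\nabla w_n|^{p_n}dy.
\end{equation}

\medskip
{\bf (iii) Good planes.} Choose $\eta_n\ge r_n$ with $\eta_n\to0$ such that $F_n=\{y\in Q:|w_n-v|>\eta_n\}$ has measure at most $\eta_n$. Put $K_n=\log(1/\eta_n)$. We call $P=P_i(t)$ \emph{good} if
\begin{equation}\label{good}
\int_P\exp\big(S_n/\sqrt{\eps_n}\big)\,d\sigma\le C,\qquad\int_PE_n\,d\sigma\le K_n,
\end{equation}
and $|w_n|\le K_n$ on at least half of $P$. Discarding a null set of $t$, we also require that $w_n|_P\in W^{1,1}(P)$ with the natural gradient and that the pointwise bounds of step (i) hold a.e.\ on $P$.

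Let $I_{n,i}$ be the set of $t\in I$ for which $P_i(t)$ is good, and let $\Pi_n\subset Q$ be the union of all good planes. Lemma \ref{planes} with $K=\eps_n^{-1/2}$ and Chebyshev's inequality give
\begin{equation}\label{most}
|I\setminus I_{n,i}|\le C\big(\sqrt{\eps_n}+K_n^{-1}+|\{|w_n|>K_n\}\cap Q|\big)\to0.
\end{equation}

Define $q_0\in(1,p_0)$ and $q_1\in(1,p_0')$ by
\[
q_0=\frac{2p_0}{p_0+1},\qquad q_1'=\frac{3p_0}2.
\]
Fix $\delta>0$ with $q_0<p_0-\delta$ and $p_0+\delta<q_1'$, and let $Y_n=\{y\in Q:|p_n-p_0|>\delta\}$. By \eqref{Sn}, $S_n\ge\frac\delta2\log\frac1{r_n}$ on $Y_n$. So for every good plane $P$,
\[
\sigma(P\cap Y_n)\le Cr_n^{\delta/(2\sqrt{\eps_n})},
\]
which is eventually smaller than any fixed power of $r_n$. On the other hand, \eqref{poly} gives
\[
|\nabla w_n|^{p^-}+|Z_n|^{(p^+)'}\le2+r_n^{-C}E_n.
\]
By \eqref{good} and H\"older's inequality it follows that, for each fixed $j$ and all large $n$,
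\begin{equation}\label{negl}
\int_{P\cap Y_n}(|\nabla w_n|+|Z_n|)\,d\sigma\le r_n^j\qquad\text{for all good planes }P.
\end{equation}

Outside $Y_n$ we use the inequality $b^q\le\omega b^p+\omega^{-q/(p-q)}$, valid for $b\ge0$, $\omega>0$ and $0<q<p$. Together with \eqref{Sn} it gives
\[
|\nabla w_n|^{q_0}+|Z_n|^{q_1}\le CE_n+2\exp(CS_n)\qquad\text{in }Q\setminus Y_n.
\]
We integrate this over one good plane and over $\Pi_n$. Using \eqref{good} and $\int_QE_n\,dy\le C$, we arrive at
\begin{equation}\label{bounds}
\|\nabla w_n\|_{L^{q_0}(P\setminus Y_n)}\le CK_n,\qquad\|Z_n\|_{L^{q_1}(\Pi_n\setminus Y_n)}\le C.
\end{equation}

\medskip
{\bf (iv) Strong convergence on the good planes.} Let $P$ be good and $\bar w=(|w_n|-K_n)_+$. This function vanishes on half of the square $P$. We apply the planar Sobolev--Poincar\'e inequality to $\bar w^{p_0}$ and then use H\"older's inequality, \eqref{poly}, \eqref{negl} and \eqref{bounds}:
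\[
\|\bar w\|_{L^{2p_0}(P)}^{p_0}\le C\int_P\bar w^{p_0-1}|\nabla w_n|\,d\sigma\le CK_n\|\bar w\|_{L^{2p_0}(P)}^{p_0-1}+1.
\]
Hence $\|w_n\|_{L^{2p_0}(P)}\le CK_n$, and so $\|w_n\|_{L^{2p_0}(\Pi_n)}\le CK_n$. Splitting $\Pi_n$ along $F_n$, we conclude that
\begin{equation}\label{strong}
\|w_n-v\|_{L^{q_1'}(\Pi_n)}\le\eta_n+\|v\|_{L^{q_1'}(F_n)}+CK_n\eta_n^{1/(6p_0)}\to0.
\end{equation}

\medskip
{\bf (v) The limit equation.} Let $\hat Z_n$ be the vector field whose $i$-th component equals that of $Z_n$ on $\{y_i\in I_{n,i}\}\setminus Y_n$ and vanishes elsewhere. By \eqref{bounds} we may assume that $\hat Z_n\rightharpoonup Z$ in $L^{q_1}(Q)$. Since $|\hat Z_n|\le|Z_n|$, Lemma \ref{lsc} together with \eqref{lscv} and \eqref{En} yields
\begin{equation}\label{fenchel}
\mu_\infty\ge\Big(\frac{|\nabla v|^{p_0}}{p_0}+\frac{|Z|^{p_0'}}{p_0'}\Big)dy\qquad\text{in }Q.
\end{equation}
In particular $Z\in L^{p_0'}(Q)$.

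Now define $\Phi_n:Q\to Q$ by
\[
\Phi_n(y)_i=\int_0^{y_i}\chi_{I_{n,i}}(t)\,dt,\qquad i=1,2,3.
\]
By \eqref{most}, $\Phi_n$ converges uniformly to the identity. Let $\zeta\in C_c^\infty(Q)$ and $\zeta_n=\zeta\circ\Phi_n$. The functions $\zeta_n$ are Lipschitz, are supported in a fixed compact subset of $Q$, and converge uniformly to $\zeta$. Moreover,
\[
\partial_i\zeta_n(y)=\chi_{I_{n,i}}(y_i)\,(\partial_i\zeta)(\Phi_n(y)),
\]
so $\nabla\zeta_n$ is carried by the good planes. By mollification, $\zeta_n$ is an admissible test function in \eqref{eqs}. The contributions of $\Pi_n\cap Y_n$ tend to zero by \eqref{negl} and \eqref{poly}. Thus
\begin{align*}
\int_Q\hat Z_n\cdot(\nabla\zeta)\circ\Phi_n\,dy&\to0,\\
\int_Q\zeta_n\,d\mu_n+\int_Qw_n\hat Z_n\cdot(\nabla\zeta)\circ\Phi_n\,dy&\to0.
\end{align*}
Since $\hat Z_n$ vanishes outside $\Pi_n$, \eqref{strong} allows us to pass to the limit. We find
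\[
\dv Z=0,\qquad\mu_\infty=\dv(vZ)\qquad\text{in }Q.
\]
The exponent $p_0$ is constant, $v\in W^{1,p_0}(Q)$ and $Z\in L^{p_0'}(Q)$. Therefore $\mu_\infty=Z\cdot\nabla v\,dy$. By \eqref{fenchel}, equality holds in Young's inequality, that is,
\[
Z=|\nabla v|^{p_0-2}\nabla v,\qquad\mu_\infty=|\nabla v|^{p_0}dy\qquad\text{in }Q.
\]
So $v$ is $p_0$-harmonic with energy at most $4$, and (F1) gives $\mu_\infty\le C_0\,dy$ in $B_{1/8}$.

\medskip
{\bf (vi) The contradiction.} If $|x-x_n|\ge r_n/8$, then $r_n+|x-x_n|\le9|x-x_n|$. Splitting the integral which defines $D(\tau r_n)$ accordingly, we obtain
\[
\frac{D(\tau r_n)}{D_n}\le\tau^{3/4}+81\tau+\tau\int_{B_{1/8}}\frac{d\mu_n(y)}{(\tau+|y|)^2}.
\]
As $\mu_\infty$ is absolutely continuous in $Q$, the last integral converges, and its limit is at most $C_0\int_{B_{1/8}}|y|^{-2}dy\le2C_0$. By \eqref{tau}, this contradicts $D(\tau r_n)>\tau^{1/2}D_n$.
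\end{proof}

Condition \eqref{small} turns out to hold at some scale around every point.

\begin{lemma}\label{morrey}
There is $C=C(\mathrm{data},M,R)$ such that $D(r)\le Cr^{1/2}$ for all $x_0\in\Om_0$ and $r\le R$.
\end{lemma}

\begin{proof}
Let $r_0=\min(R,\eps)$. The last identity in \eqref{basic} and the substitution $s=m(r)$ give
\[
\int_0^{r_0}\ell(m(r))D(r)\,\frac{dr}r\le\frac43\ell(0)+M\int_0^\infty\ell(s)\,ds=:\Sigma.
\]
Define $\rho_*$ by $\log\frac1{\rho_*}=\exp(1+\Sigma/\eps)\log\frac1{r_0}$. This number does not depend on $x_0$, and
\[
\int_{\rho_*}^{r_0}\frac{\eps\,dr}{r\log(1/r)}=\eps+\Sigma>\Sigma.
\]
Hence \eqref{small} holds for some $r=\rho\in[\rho_*,r_0]$.

If \eqref{small} holds for some $r\le r_0$, then it holds for $\tau r$. Indeed, $\ell(m(\tau r))\le\ell(m(r))$, Lemma \ref{decay} gives $D(\tau r)\le\tau^{1/2}D(r)\le\frac12D(r)$, and $\log\frac1{\tau r}\le2\log\frac1r$. By induction,
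\[
D(\tau^j\rho)\le\tau^{j/2}D(\rho)\le\tau^{j/2}\,\frac{2M}{\rho_*},\qquad j=0,1,2,\ldots
\]
The remaining radii are covered by the monotonicity of $D(r)/r$ and by \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
${}$

{\bf (i) The interior bound.} Let $B_{4R}(z)\Subset\Om$ with $R<1$. We take $O=B_{2R}(z)$ and $\Om_0=B_R(z)$, and replace $\mu$ by its restriction to $B_{3R}(z)$. Testing $-\Delta\theta=\mu$ with a cut-off function bounds the mass of this restriction by $C\|\theta\|_{L^1}$. Conditions (C1)--(C3) then follow from \eqref{r1}--\eqref{r3}.

The nonnegative superharmonic function $\theta$ dominates the Green potential of $\mu$ in $B_{4R}(z)$. This gives the first inequality in (C4). The second holds because $\theta-\frac1{4\pi}\int|\cdot-y|^{-1}d\mu(y)$ is harmonic in $B_{3R}(z)$, with controlled $L^1$ norm.

Lemma \ref{morrey} and \eqref{grad} now yield
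\begin{equation}\label{camp}
\int_{B_r(x_0)}|\nabla\theta|\,dx\le Cr^{5/2}\qquad\text{for }x_0\in\Om_0,\ r\le R.
\end{equation}
By Poincar\'e's inequality and Campanato's theorem, $\theta$ is bounded in $C^{0,1/2}(B_R(z))$. A covering argument proves the estimate in part (i).

\medskip
{\bf (ii) The global bound.} Choosing $\zeta=1$ in \eqref{r2} gives $\mu(\overline\Om)\le C$, and then $\|\theta\|_{L^1}\le C$ by (F4). For small $d>0$ let $\mathcal R$ be the reflection along the normals in the collar $N_d=\{x:\dist(x,\Gamma)<d\}$. It is a smooth involution, and $D\mathcal R(x)$ differs from an orthogonal matrix by $O(\dist(x,\Gamma))$.

We extend $u,\theta,p,a$ to $N_d\setminus\overline\Om$ by composition with $\mathcal R$ in the space variable, and we extend $A$ by $|\det D\mathcal R|\,(D\mathcal R)^{-1}A\circ\mathcal R$. Put
\[
\tilde\mu=\mu+\mathcal R_\#(\mu|_{N_d}),\qquad O=\Om\cup N_{d/2},\qquad\Om_0=\overline\Om,\qquad R=d/2.
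\]
The folding map $\varpi$, equal to the identity on $\overline\Om$ and to $\mathcal R$ outside, is Lipschitz. So (H1) and (H2) persist, with a larger $L$. We check (C1)--(C4) for $\tilde\mu$; condition (C1) is clear.

For $\zeta\in C_c^\infty(O)$ we use $\zeta+\zeta\circ\mathcal R$ in \eqref{r1} and \eqref{r2}, the second term being extended by zero outside the collar. A change of variables shows that $\dv A$ and $\tilde\mu-\dv(uA)$ have bounded densities with respect to $dx+\sigma|_\Gamma$. This is (C2).

If $x_0\in\overline\Om$, all points of $B_r(x_0)\setminus\Om$ lie within distance $r$ of $\Gamma$. Hence (C3) follows from \eqref{r3} and the almost orthogonality of $D\mathcal R$.

Since $\varpi_\#\tilde\mu\le2\mu$, (F4) gives
\[
\int\frac{d\tilde\mu(y)}{|x-y|}\le C\int\frac{d\mu(y)}{|\varpi(x)-y|}\le C\theta(x).
\]
For $x\in\Om$ the gradient bound in (C4) is immediate from (F4). For $x\in O\setminus\overline\Om$ it follows from (F4) as well, because $|x-\mathcal Ry|\le C|\mathcal Rx-y|$ if $y\in N_d$, while $|\mathcal Rx-y|\ge d/2$ otherwise.

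Thus \eqref{camp} holds for all $x_0\in\overline\Om$, and Campanato's theorem proves the estimate in part (ii).

\medskip
{\bf (iii) The flux and the heat source.} We now know that $p_\theta$ and $a_\theta$ are H\"older continuous, locally in case (i) and on $\overline\Om$ in case (ii). By \eqref{r3}, $\nabla u\in L^{p_\theta(\cdot)}$ and $A\in L^{p_\theta'(\cdot)}$. By (F2), identity \eqref{r1} extends to all test functions allowed in the definition of a weak solution.

Inserting $u\zeta$ and comparing with \eqref{r2}, we find $\mu=A\cdot\nabla u\,dx$, in $\Om$ and on $\overline\Om$ respectively. By \eqref{r3}, equality holds in Young's inequality. This proves \eqref{ident}, so $(u,\theta)$ is a weak solution. Finally, (F3) shows that $\nabla u$ is locally H\"older continuous. The same is then true of $\Delta\theta$, and Schauder's estimates complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
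Let $q=p^++3$. In case (i) put $V=W_0^{1,q}(\Om)$ and $\gamma=0$; in case (ii) put $V=W^{1,q}(\Om)$. Let $\mathcal G$ be the Green operator of $-\Delta$ with the Dirichlet or the Robin condition, respectively. It preserves positivity and is bounded from $L^1(\Om)$ to $W_0^{1,s}(\Om)$, respectively $W^{1,s}(\Om)$, for $s<3/2$; see \cite{St} and (F4).

\medskip
{\bf (i) Uniform estimates.} Let $\eps\in(0,1)$ and $0\le\vartheta\in L^1(\Om)$. Minimizing a strictly convex coercive functional, we obtain a unique $u\in u_0+V$ with
\begin{equation}\label{approx}
\int_\Om A^\eps\cdot\nabla\varphi\,dx+\int_\Gamma\gamma(u-u_0)\varphi\,d\sigma=\int_\Om f\varphi\,dx\qquad\text{for all }\varphi\in V,
\end{equation}
where $A^\eps=\A(x,\vartheta,\nabla u)+\eps|\nabla u|^{q-2}\nabla u$. For every $\delta>0$ we have
\[
|A^\eps|+|\nabla u|\le\delta A^\eps\cdot\nabla u+C_\delta.
\]
Hence the choice $\varphi=u-u_0$ and Friedrichs' inequality give
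\begin{equation}\label{energy}
\int_\Om A^\eps\cdot\nabla u\,dx+\|u\|_{L^1}\le C.
\end{equation}
Here and below the constants are independent of $\eps$ and $\vartheta$.

Let $\Om_k=\{u>k\}$ and $Y(k)=\int_\Om(u-k)_+dx$. By \eqref{energy} there is a uniform $k_0\ge\|u_0\|_\infty$ with $|\Om_{k_0}|\le|\Om|/2$. For $k\ge k_0$ the test function $(u-k)_+$ gives
\[
\int_{\Om_k}|\nabla u|\,dx\le\delta\|f\|_\infty Y(k)+C_\delta|\Om_k|,
\]
while the Sobolev--Poincar\'e inequality gives $Y(k)\le C|\Om_k|^{1/3}\int_{\Om_k}|\nabla u|\,dx$. Taking $\delta$ small, we get $Y\le C|\Om_k|^{4/3}=C(-Y')^{4/3}$. So $Y$ vanishes beyond a uniform level. The same argument applies to $-u$, and therefore $\|u\|_\infty\le C$.

\medskip
{\bf (ii) Approximate solutions.} For fixed $\eps$ consider $\mathcal T\vartheta=\mathcal G(A^\eps\cdot\nabla u)$. By \eqref{energy}, $\mathcal T$ maps the nonnegative cone of $L^1(\Om)$ into a relatively compact subset of that cone.

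The map $\mathcal T$ is continuous. Indeed, let $\vartheta_j\to\vartheta$ in $L^1$ and a.e., and let $u_j,u$ be the corresponding solutions. Subtracting the equations and using monotonicity, we get
\[
c\,\eps\|\nabla u_j-\nabla u\|_{L^q}^{q-1}\le\|\A(\cdot,\vartheta_j,\nabla u)-\A(\cdot,\vartheta,\nabla u)\|_{L^{q'}}.
\]
The right-hand side tends to zero by dominated convergence, so the heat sources converge in $L^1$. Schauder's theorem now provides a fixed point $\theta_\eps$, with corresponding potential $u_\eps$.

\medskip
{\bf (iii) Passage to the limit.} Put $A_\eps=\A(x,\theta_\eps,\nabla u_\eps)$ and $\mu_\eps=A^\eps\cdot\nabla u_\eps\,dx$. By the uniform estimates, along a sequence $\eps\to0$:
\begin{itemize}
\item $u_\eps\to u$ weakly in $W^{1,p^-}(\Om)$, and boundedly a.e.\ in $\Om$ and on $\Gamma$;
\item $\theta_\eps\to\theta$ weakly in $W^{1,s}(\Om)$ for all $s<3/2$, and a.e.;
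\item $A_\eps\rightharpoonup A$ in $L^{(p^+)'}(\Om)$, and $A^\eps-A_\eps\to0$ in $L^{q'}(\Om)$;
\item $\mu_\eps\to\mu$ weakly$^*$ on $\overline\Om$.
\end{itemize}
We use $\zeta$ and $u_\eps\zeta$ in \eqref{approx}, with $\zeta\in C_c^\infty(\Om)$ in case (i) and $\zeta\in C^\infty(\overline\Om)$ in case (ii). In the limit this gives \eqref{r1} and \eqref{r2} with $g=\gamma(u_0-u)$.

The density of $\mu_\eps$ is at least $A_\eps\cdot\nabla u_\eps$, which equals the expression $E$ formed with $(u_\eps,\theta_\eps,A_\eps)$. Hence Lemma \ref{lsc} gives \eqref{r3}. Clearly $-\Delta\theta=\mu$ in $\Om$. In case (ii) we also have $\theta=\int G(\cdot,y)\,d\mu(y)$, because $G$ is symmetric and $\mathcal G\psi\in C(\overline\Om)$ for $\psi\in C_c^\infty(\Om)$.

Thus $(u,\theta,A,\mu)$ is a relaxed solution, and in case (i) the Dirichlet conditions are preserved under weak convergence. Theorem \ref{main} yields all the assertions.
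\end{proof}

\end{document}
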